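\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bd}{\partial}
\newcommand{\bbd}{\bar{\partial}}
\newcommand{\ox}{\otimes}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\title[Conjugacy of vanishing spheres]{Conjugacy of the vanishing spheres of Donaldson's pencils by local deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\renewcommand{\theenumi}{\roman{enumi}}

\begin{abstract}
We give an elementary proof of the theorem of Amor\'os, Mu\~noz and Presas that the vanishing spheres of a Donaldson pencil of high degree are conjugate, up to Lagrangian isotopy, under the Dehn twists of the pencil. One critical point is moved to a nearby one by adding to one of the two sections a single Gaussian multiplied by a loop of quadratic polynomials. The loop is found by a dimension count. Neither the estimated transversality theorem nor the uniqueness theorem for pencils is used.
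\end{abstract}

\maketitle

\section{Introduction}

This article concerns the vanishing spheres of the symplectic Lefschetz pencils constructed by Donaldson \cite{Do99}. Throughout, $(M,\omega)$ is a closed connected symplectic manifold of dimension $2n\geq4$ with $[\omega]/2\pi$ integral. The pencils are defined by pairs of sections of $L^{\ox k}$, where $c_1(L)=[\omega]/2\pi$; the definitions are recalled in Section \ref{sec:def}.

For a Lefschetz pencil of hyperplane sections of a projective manifold, it is classical that the vanishing cycles form, up to sign, one orbit of the monodromy group. The reason is that the dual variety is irreducible, being the image of a connected incidence manifold (see \cite{La}). Amor\'os, Mu\~noz and Presas proved the symplectic counterpart.

\begin{theorem}[Theorem 1.3 in \cite{AMP}]\label{thm:main}
Let $S_0,S_1$ be vanishing spheres in a regular fiber $F$ of one of Donaldson's $\e$-transverse Lefschetz pencils. If $k$ is large enough, then the group generated by the Dehn twists of $F$ along the vanishing spheres of the pencil contains an element $\varphi$ such that $\varphi(S_0)$ is Lagrangian isotopic to $S_1$.
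\end{theorem}

They drew the following consequence, obtained earlier by Smith \cite{Sm} in dimension $4$ for even $k$.

\begin{theorem}[Theorem 1.4 in \cite{AMP}]\label{thm:nontriv}
For $k$ large enough, every vanishing sphere of such a pencil is nonzero in $H_{n-1}(F;\Q)$.
\end{theorem}

The proof of Theorem \ref{thm:main} in \cite{AMP} is the only one we know of. It transports a local model of a critical point across $M$. This loses transversality on the rest of the manifold, which is recovered with the parametric version of Donaldson's estimated transversality theorem. A second application of that theorem, together with the uniqueness of the pencils up to isotopy, expresses the resulting monodromy by Dehn twists. The proof thus rests on the quantitative Sard theorem for families and on Donaldson's globalization process.

Our purpose is to show that none of this is needed. The hard analysis is required for the pencils to exist, but the conjugacy follows directly from their definition. At scale $k^{-1/2}$ a pencil is close to a pair $(A,B)$ of entire functions on $\C^n$. The classical incidence argument gives a loop $P_t$ of quadratic polynomials such that the pencils $(A,B+P_t)$ carry any given critical point to any other. On $M$ the perturbation $P_t$ comes multiplied by a Gaussian. Far from its center it is too small to spoil transversality, and near its center transversality is inherited from $\C^n$. So there is nothing to recover. The same deformations show that the critical points are dense at scale $k^{-1/2}$, so it suffices to compare nearby ones. Since we argue by compactness, we get no explicit bound for $k$.

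The idea of joining two critical points by a loop of pencils, and that of keeping one section fixed, come from \cite{AMP}. Gaussian sections, their polynomial multiples and cut-off corrections at critical points are due to Donaldson \cite{Do96,Do99}. The reformulation of uniform transversality as ordinary transversality of all rescaled limits is taken from Mohsen \cite{Mo}; such limits were also used by Sena-Dias \cite{SD}. What we add is that the loop can be chosen in the limit and localized on $M$.

The paper is organized as follows. Section \ref{sec:def} contains the definitions, and Section \ref{sec:spheres} follows a vanishing sphere along a family of pencils. The loop $P_t$ is found in Section \ref{sec:entire} and transferred to $M$ in Section \ref{sec:local}. Both theorems are proved in Section \ref{sec:proofs}.

\section{Asymptotically holomorphic pencils}\label{sec:def}

Fix a compatible almost complex structure $J$, with metric $g$, and a hermitian line bundle $L$ with a connection of curvature $-i\omega$. When dealing with $L^{\ox k}$, all norms and distances refer to $g_k=kg$. A section is \emph{$\e$-transverse to zero} if, wherever its norm is less than $\e$, its covariant derivative has a right inverse of norm at most $\e^{-1}$.

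Let $s=(a,b)$ be a pair of smooth sections of $L^{\ox k}$. Its \emph{members} are the sections $\mu a+\nu b$ with $|\mu|^2+|\nu|^2=1$, its \emph{fibers} are their zero sets, and its \emph{base locus} is $N=Z(a)\cap Z(b)$. We write $f=b/a$ on $M-Z(a)$, so that $Z(a)$ is the fiber over $\infty\in\CP^1$. The \emph{critical points} of $s$ are the zeros of $\bd f$.

\begin{definition}\label{def:transverse}
The pair $s$ is \emph{$\e$-transverse with bound $c$} if $|\nabla^js|\leq c$ for $0\le j\leq3$, $|\nabla^j\bbd s|\leq ck^{-1/2}$ for $0\le j\leq2$, and each of $a$, $s$ and $\bd f$ is $\e$-transverse to zero.
\end{definition}

Near $Z(a)$ the condition on $\bd f$ follows from the others, which give $|\bd f|\geq\mathrm{const}/|a|$ there for large $k$. It is therefore often stated, as in \cite{AMP}, only outside a tube around $Z(a)$. The tube is understood to be thin enough for this bound to hold in it, and the two formulations then agree after decreasing $\e$.

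\begin{definition}\label{def:lefschetz}
The pair $s$ is a \emph{Lefschetz pair} if
\begin{enumerate}
\item every member $\sigma$ satisfies $|\bbd\sigma|<|\bd\sigma|$ at each of its zeros that is not a critical point;
\item at each critical point, $df=0$ and $|\nabla_v\bbd f|<|\nabla_v\bd f|$ for all $v\neq0$;
\item there are finitely many critical points, and $f$ takes distinct values at them.
\end{enumerate}
\end{definition}

By (i), the fibers are symplectic submanifolds away from the critical points.

Donaldson \cite{Do99} shows that, for suitable $c$ and $\e$, pairs as in Definition \ref{def:transverse} exist for all large $k$. He turns them into Lefschetz pairs as follows. In a Darboux chart centered at a critical point $p$, the function $f$ is replaced by
$$
f+\beta_\rho\,(w+H-f),
$$
where $H$ is the complex quadratic part of $f$, the constant $w$ is close to $f(p)$, and $\beta_\rho$ is a cut-off function of small radius $\rho$. This change has $C^2$-norm $O(\rho+k^{-1/2}\rho^{-1}+|w-f(p)|\rho^{-2})$. A change of size $O(k^{-1/2})$ near $N$ gives the local model $z_2/z_1$ there. The resulting maps $M-N\to\CP^1$ are \emph{Donaldson's $\e$-transverse Lefschetz pencils}. One takes $\rho$ small, then $k$ large and $|w-f(p)|$ small. So these pencils are given by Lefschetz pairs as $C^2$-close as we wish to $\e$-transverse pairs with bound $c$. The particular choices do not matter (Remark \ref{rem:choices}).

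\section{Vanishing spheres in families of pencils}\label{sec:spheres}

Let $F_t\subset M$ be a smooth family of closed symplectic submanifolds. The pull-back of $\omega$ to $\{(t,x):x\in F_t\}$ has a one-dimensional kernel transverse to the slices. Integrating it gives symplectomorphisms $F_t\to F_{t'}$, called \emph{parallel transport}. For the fibers of a pencil over a path of regular values, this is the usual symplectic connection.

Let $p$ be a critical point of a Lefschetz pair. A \emph{vanishing path} for $p$ is a smooth path $\gamma:[0,1]\to\CP^1$ from $\infty$ to $f(p)$, with $\gamma'(1)\neq0$, which meets no critical value before its end. Its \emph{vanishing sphere} is the set of points of $Z(a)$ whose parallel transport along $\gamma$ tends to $p$.

We recall why this is a Lagrangian sphere depending smoothly on the data, by the usual stable manifold argument (cf.\ \cite[Section 1]{Se}). Take oriented coordinates $(\xi,\eta)$ centered at $f(p)$ in which $\gamma$ ends along $\{\xi\leq0,\ \eta=0\}$, and regard them as functions near $p$. Let $X$ be the Hamiltonian vector field of $\eta$. With the right choice of sign, $d\xi(X)$ is a positive multiple of $|\bd f|^2-|\bbd f|^2$. By Definition \ref{def:lefschetz}(ii), $X(p)=0$ and the quadratic part of $\xi$ increases strictly along the nonzero orbits of the linearized flow. Hence $p$ is a hyperbolic zero of $X$. Its local stable manifold is then a Lagrangian disk in $\{\eta=0\}$, on which $\xi$ has a nondegenerate maximum at $p$. Since $X$ directs the parallel transport along $\gamma$, the vanishing sphere is the transport to $Z(a)$ of a small level sphere of $\xi$ in this disk. Smooth dependence follows from the stable manifold theorem with parameters.

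Denote by $\cS(p)$ the set of Lagrangian isotopy classes in $Z(a)$ of the vanishing spheres of $p$, for all vanishing paths.

\begin{lemma}\label{lem:family}
Let $(a_t,b_t)$, $t\in[0,1]$, be a smooth family of Lefschetz pairs whose critical points form disjoint smooth paths $p_i(t)$. Then parallel transport $Z(a_0)\to Z(a_1)$ maps $\cS(p_i(0))$ onto $\cS(p_i(1))$. In particular, these sets are equal if $a_t$ does not depend on $t$.
\end{lemma}

\begin{proof}
The critical values stay finite and distinct, so their motion extends to an isotopy $h_t$ of $\CP^1$ fixing $\infty$. If $\gamma$ is a vanishing path for $p_i(0)$, then $h_t\circ\gamma$ is one for $p_i(t)$. Its vanishing spheres $S_t\subset Z(a_t)$, transported to $Z(a_1)$, form a Lagrangian isotopy. This gives one inclusion, and reversing $t$ gives the other.
\end{proof}

\section{Pencils of entire functions}\label{sec:entire}

An entire function is \emph{singular} at $z$ if both it and its differential vanish at $z$.

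\begin{definition}\label{def:model}
A pair $(A,B)$ of entire functions on $\C^n$ is a \emph{model pencil} if
\begin{enumerate}
\item $A$ is nowhere singular;
\item whenever $B-\lambda A$, $\lambda\in\C$, is singular at $z$, its Hessian at $z$ is nondegenerate and $A(z)\neq0$.
\end{enumerate}
\end{definition}

The points $z$ in (ii) are the \emph{critical points} of $(A,B)$. They are exactly the critical points of $B/A$ on $\{A\neq0\}$, and they are nondegenerate. Let $V\cong\C^m$ be the space of complex polynomials of degree at most $2$ on $\C^n$.

\begin{proposition}\label{prop:entire}
Let $(A,B)$ be a model pencil, and let $U$ be the set of $P\in V$ such that $(A,B+P)$ is a model pencil.
\begin{enumerate}
\item There is a smooth path in $U$ from $0$ to some $P$ such that $(A,B+P)$ has a critical point.
\item Given critical points $p,q$ of $(A,B)$, there are a smooth path $P_t$ in $U$ with $P_0=P_1=0$ and a smooth path $z_t$ from $p$ to $q$ such that $z_t$ is a critical point of $(A,B+P_t)$.
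\end{enumerate}
\end{proposition}

\begin{proof}
Consider the incidence manifold
$$
I=\{(z,\lambda,P)\in\C^n\times\C\times V:\ B+P-\lambda A\text{ is singular at }z\}
$$
and its projection $\pi:I\to V$. The point $(z,\lambda)$ and the quadratic part of $P$ can be chosen freely, and they determine the affine part of $P$. Thus $I\cong\C^m$.

Let $H$ be the Hessian of $B+P-\lambda A$ at $z$. The kernel of $d\pi$ consists of the vectors $(\dot z,\dot\lambda,0)$ with
$$
\dot\lambda\,A(z)=0,\qquad H\dot z=\dot\lambda\,dA(z).
$$
This linear system has determinant $\pm A(z)\det H$. So $U=V-\pi(\Sigma)$, where $\Sigma=\{A(z)\det H=0\}$ is the critical set of $\pi$. It is a proper analytic subset of $I$, because $A\not\equiv0$ and $H$ can be chosen freely.

Call a subset of $\C^m$ \emph{thin} if it is covered by countably many smooth images of manifolds of real dimension at most $2m-2$. Then $\Sigma$ and $\pi(\Sigma)$ are thin. So is $\pi^{-1}(\pi(\Sigma))$, since $I-\Sigma$ is covered by countably many open sets on which $\pi$ is a diffeomorphism onto its image.

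The real lines joining a point outside a thin set $T$ to the points of $T$ fill a set of measure zero. Hence any two points outside $T$ are joined by a broken line with two edges avoiding $T$, which we may parametrize smoothly. Therefore $U$ and $\pi^{-1}(U)$ are nonempty and connected by smooth paths. For (i), join $0$ in $U$ to the image of a point of $\pi^{-1}(U)$. For (ii), join in $\pi^{-1}(U)$ the two points of $\pi^{-1}(0)$ given by $p$ and $q$.
\end{proof}

\section{Local deformations of a pencil}\label{sec:local}

By a \emph{chart} centered at $x\in M$ we now mean normal coordinates $z$ for $g_k$, complex linear at $x$, together with the unitary trivialization of $L^{\ox k}$ by radial parallel transport. Charts are defined for $|z|<Rk^{1/2}$, with $R>0$ fixed. As $k\to\infty$, whatever the centers, the metric and $J$ converge in $C^\infty_{\rm loc}(\C^n)$ to the standard ones, and the connection converges to
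$$
d+\tfrac14\sum(z_j\,d\bar z_j-\bar z_j\,dz_j).
$$
On the whole chart the connection form and its first derivatives are $O(1+|z|)$. These facts follow from Taylor expansion at $x$ (cf.\ \cite{Do96,Mo}). The holomorphic sections for the limit connection are the products of entire functions with $e^{-|z|^2/4}$.

Sequences will be indexed by any infinite set of values of $k$. Given a sequence of charts, we say that pairs $s_k$ \emph{converge} to $(A,B)$ if $e^{|z|^2/4}s_k\to(A,B)$ in $C^2_{\rm loc}(\C^n)$. Points $y_k\in M$ \emph{converge} if their coordinates converge in $\C^n$.

\begin{definition}
A sequence of pairs $s_k$ is \emph{admissible} if, for any points $y_k\in M$ given for infinitely many of its indices, there are a subsequence and charts in which $y_k$ converges and $s_k$ converges to a model pencil. A sequence of smooth families $s_{k,t}$, $t\in[0,1]$, is \emph{admissible} if $s_{k,t_k}$ is admissible for every choice of $t_k$.
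\end{definition}

Adding sections whose $C^2$-norms tend to zero changes no limit, so it preserves admissibility.

\begin{lemma}\label{lem:admissible}
For fixed $c$ and $\e$, any sequence of $\e$-transverse pairs with bound $c$ is admissible.
\end{lemma}

\begin{proof}
Take charts centered at $y_k$. By the Arzel\`a--Ascoli theorem a subsequence converges to a pair $(A,B)$, which is entire because $\bbd s_k\to0$. The bounds on the right inverses pass to the limit, so $A$, $(A,B)$ and $d(B/A)$ vanish transversely. Suppose that $B-\lambda A$ is singular at $z$. If $A(z)=0$, then $z$ would be a non-transverse zero of $(A,B)$. So $A(z)\neq0$, and the Hessian of $B-\lambda A$ at $z$ is $A(z)$ times that of $B/A$, which is nondegenerate.
\end{proof}

The next lemma takes the place of the estimated transversality theorem. Fix a cut-off function $\chi$, supported in $[0,R)$ and equal to $1$ near $0$.

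\begin{lemma}\label{lem:gauss}
Let $s_k=(a_k,b_k)$ be admissible, and suppose that it converges to a model pencil $(A,B)$ in charts centered at $x_k$. Let $P_t$ be a smooth path in the set $U$ of Proposition \ref{prop:entire}. In these charts put
$$
\tau_{k,t}=\chi(k^{-1/2}|z|)\,P_t(z)\,e^{-|z|^2/4},
$$
and extend it by zero. Then $s_{k,t}=(a_k,b_k+\tau_{k,t})$ is admissible.
\end{lemma}

\begin{proof}
Let $y_k$ and $t_k$ be given. Passing to a subsequence, we may assume that $t_k\to t$ and that either $y_k$ converges in the given charts or $d(x_k,y_k)\to\infty$. In the first case $s_{k,t_k}$ converges in these charts to the model pencil $(A,B+P_t)$.

In the second case take a subsequence and charts in which $y_k$ converges and $s_k$ converges to a model pencil. At distance $d$ from $x_k$, the section $\tau_{k,t_k}$ and its first two covariant derivatives are $O((1+d)^4e^{-d^2/4})$. So in the new charts $s_{k,t_k}$ has the same limit as $s_k$.
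\end{proof}

It remains to turn an admissible family into a family of Lefschetz pairs. We first locate the points where a fiber may fail to be symplectic.

\begin{lemma}\label{lem:limit}
Suppose that $s_k$ converges to a model pencil $(A,B)$.
\begin{enumerate}
\item If $z$ is a critical point of $(A,B)$, then for large $k$ the pair $s_k$ has exactly one critical point in a fixed small ball around $z$, and it tends to $z$.
\item Suppose that $y_k\to z$, and that some member $\sigma_k$ of $s_k$ satisfies $\sigma_k=0$ and $|\bd\sigma_k|\leq|\bbd\sigma_k|$ at $y_k$. Then $z$ is a critical point of $(A,B)$. This applies in particular if $y_k$ is a critical point of $s_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near a critical point $z$ we have $f_k\to B/A$ in $C^2$, so (i) follows from the inverse function theorem. In (ii), a subsequence of $\sigma_k$ converges to some $\mu A+\nu B$ with $(\mu,\nu)\neq0$. This function is singular at $z$, because $\bbd\sigma_k(y_k)\to0$. As $A$ is nowhere singular, $\nu\neq0$.
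\end{proof}

\begin{lemma}\label{lem:paths}
Let $s_{k,t}$ be admissible. There is $r>0$ such that, for large $k$ and all $t$, the critical points of $s_{k,t}$ are more than $2r$ apart, and at each of them
\begin{equation}\label{eq:bounds}
|a|\geq r,\qquad|\nabla_v\bd f|\geq r|v|,\qquad|df|+|\nabla\bbd f|=o(1),
\end{equation}
uniformly as $k\to\infty$. For each large $k$, the critical points form finitely many disjoint smooth paths $p_i(t)$, $t\in[0,1]$.
\end{lemma}

\begin{proof}
Take any $t_k$ and any critical points $p_k$ of $s_{k,t_k}$. By admissibility and Lemma \ref{lem:limit}(ii), a subsequence of $p_k$ converges to a critical point of a limiting model pencil $(A,B)$. There $A\neq0$, and $B/A$ is holomorphic with zero differential and nondegenerate Hessian. So \eqref{eq:bounds} holds along the subsequence for some $r>0$, and so does the separation, by Lemma \ref{lem:limit}(i). This excludes any sequence of counterexamples to the first assertion.

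By \eqref{eq:bounds}, the set of $(t,p)$ with $p$ critical for $s_{k,t}$ is a compact curve in $[0,1]\times M$ whose projection to $[0,1]$ is a local diffeomorphism. It is therefore a finite union of disjoint graphs.
\end{proof}

\begin{proposition}\label{prop:loop}
Let $s_{k,t}=(a_k,b_{k,t})$ be admissible, and suppose that $s_{k,0}=s_{k,1}$ is a Lefschetz pair. Then, for large $k$, every path of critical points satisfies $\cS(p_i(0))=\cS(p_i(1))$.
\end{proposition}

\begin{proof}
We drop the index $k$ where possible. By general position, choose smooth paths $w_i(t)\in\C$ within $1/k$ of $f_t(p_i(t))$, with the same endpoints, and distinct for each $t$. Let $\beta$ be a fixed cut-off function, supported in $[0,r)$ and equal to $1$ near $0$. Around $p=p_i(t)$ put
$$
u_{i,t}(\exp_pv)=\beta(|v|)\bigl(w_i(t)-f_t(p)-df_t(p)v\bigr),
$$
and let $\hat s_t=(a,\,b_t+a\sum_iu_{i,t})$. The correction vanishes for $t=0,1$. It tends to zero in $C^2$ by \eqref{eq:bounds}, since admissibility bounds $a$ in $C^2$. So $\hat s_t$ is admissible, and at $p_i(t)$ its quotient $\hat f_t$ has value $w_i(t)$ and zero differential. By Lemma \ref{lem:paths} the number of critical points of $\hat s_t$ does not depend on $t$. Comparing at $t=0$, we see that the $p_i(t)$ are all of them.

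By Lemma \ref{lem:family} it now suffices to show that every $\hat s_t$ is a Lefschetz pair for large $k$. Conditions (ii) and (iii) of Definition \ref{def:lefschetz} hold by construction and by \eqref{eq:bounds} for $\hat s_t$. Suppose that (i) fails for infinitely many $k$, at a time $t_k$ and a non-critical point $y_k$. Pass to a subsequence and charts in which $y_k\to z$ and $\hat s_{t_k}$ converges to a model pencil $(A,B)$. By Lemma \ref{lem:limit}, $z$ is a critical point of $(A,B)$ and is the limit of critical points $p_k$ of $\hat s_{t_k}$. Let $d_k=d(y_k,p_k)>0$. Since $d\hat f(p_k)=0$ and $\hat f\to B/A$ in $C^2$ near $z$, integrating from $p_k$ to $y_k$ gives
$$
|\bd\hat f(y_k)|\geq\mathrm{const}\cdot d_k,\qquad|\bbd\hat f(y_k)|=o(d_k),
$$
with a positive constant. A member vanishing at $y_k$ has covariant derivative $\nu a\,d\hat f$ there, with $\nu a\neq0$. So (i) holds at $y_k$ for large $k$, a contradiction.
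\end{proof}

\section{Conjugacy and nontriviality}\label{sec:proofs}

\begin{proposition}\label{prop:main}
Given $c$ and $\e$, there are $\delta>0$ and $k_0$ with the following property. Let $k\geq k_0$, and let $s$ be a Lefschetz pair within $C^2$-distance $\delta$ of an $\e$-transverse pair with bound $c$. Then $\cS(p)$ is the same for all critical points $p$ of $s$.
\end{proposition}

\begin{proof}
Otherwise there are counterexamples $s_k$ with $k\to\infty$ and $\delta\to0$. They form an admissible sequence by Lemma \ref{lem:admissible}. Split the critical set of $s_k$ into two nonempty sets: a set $\Delta'_k$ on which $\cS$ takes one given value, and the set $\Delta''_k$ on which it takes the others. As $M$ is connected, some point $y_k$ is equidistant from $\Delta'_k$ and $\Delta''_k$. Pass to a subsequence and charts in which $y_k$ converges and $s_k$ converges to a model pencil $(A,B)$.

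We claim that the distance from $y_k$ to the critical set is bounded. Take the path of Proposition \ref{prop:entire}(i), and let $s_{k,t}$ be the admissible family of Lemma \ref{lem:gauss}. By Lemma \ref{lem:limit}(i), $s_{k,1}$ has a critical point at bounded distance from $y_k$. By Lemma \ref{lem:paths} it is the end of a path $p(t)$ of critical points of $s_{k,t}$. Differentiating $\bd f_{k,t}(p(t))=0$ gives
$$
\nabla_{\dot p}\,\bd f_{k,t}=-\bd(\dot\tau_{k,t}/a_k).
$$
The sections $a_k$ and $\dot\tau_{k,t}$ are bounded in $C^1$, so \eqref{eq:bounds} bounds $|\dot p|$ independently of $k$. Thus $p(0)$ is a critical point of $s_k$ at bounded distance from $y_k$, as claimed.

By the choice of $y_k$, there are then $p_k\in\Delta'_k$ and $q_k\in\Delta''_k$ at bounded distance from $y_k$. Along a subsequence they converge to critical points $p$ and $q$ of $(A,B)$, by Lemma \ref{lem:limit}(ii). Take $P_t$ and $z_t$ from Proposition \ref{prop:entire}(ii), and now let $s_{k,t}$ be the admissible family that Lemma \ref{lem:gauss} associates with this $P_t$. It is a loop based at $s_k$, and it converges to $(A,B+P_t)$ uniformly in $t$.

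The critical points $z_t$ are nondegenerate and $[0,1]$ is compact. So, as in Lemma \ref{lem:limit}(i), for large $k$ and all $t$ the pair $s_{k,t}$ has exactly one critical point in a ball of fixed small radius around $z_t$, and this point depends continuously on $t$. It is $p_k$ for $t=0$ and $q_k$ for $t=1$. Proposition \ref{prop:loop} gives $\cS(p_k)=\cS(q_k)$, a contradiction.
\end{proof}

\begin{remark}\label{rem:choices}
By Lemma \ref{lem:family}, the conclusion is invariant under deformation through Lefschetz pairs. So the size of $\delta$ puts no further restriction on the choices in Donaldson's construction. Indeed, for large $k$, decreasing the numbers $|w-f(p)|$ (keeping the values $w$ distinct) and then the radius $\rho$ is such a deformation. So is the linear interpolation between two $C^1$-small changes near $N$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
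By parallel transport we may take $F=Z(a)$. Let $S_0$ be the vanishing sphere of a path $\gamma_0$ for a critical point $p$. By Proposition \ref{prop:main} and Remark \ref{rem:choices}, $S_1$ is Lagrangian isotopic to the vanishing sphere of a path $\gamma_1$ for the same point $p$. Now $\gamma_1$ is homotopic, through vanishing paths, to a loop of regular values followed by $\gamma_0$. So $S_1$ is Lagrangian isotopic to the image of $S_0$ under the monodromy of a loop.

The fundamental group of the set of regular values is generated by the loops that go once around embedded vanishing paths. By the symplectic Picard--Lefschetz formula (\cite{Ar}, \cite[Section 1]{Se}), the monodromy of such a loop is symplectically isotopic to the Dehn twist along the corresponding vanishing sphere. The theorem follows.
\end{proof}

For completeness we deduce Theorem \ref{thm:nontriv}, using the growth of the Euler characteristic of the fiber as in \cite{AMP}. Here we need the Lefschetz hyperplane theorem of \cite{Do96,Au}: for large $k$, $H_i(M,F)=0$ for $i\leq n-1$ and $H_i(M,N)=0$ for $i\leq n-2$.

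\begin{proof}[Proof of Theorem \ref{thm:nontriv}]
We use rational coefficients. Let $F'\neq F$ be another regular fiber. The exact sequence of the triple $(M,F',N)$ gives $H_{n-2}(F',N)=0$. As $F'$ meets $F$ transversely along $N$, the Thom isomorphism gives an exact sequence
$$
H_n(M-F',F-N)\longrightarrow H_n(M,F)\longrightarrow H_{n-2}(F',N)=0.
$$
Up to homotopy, $M-F'$ is obtained from $F-N$ by attaching $n$-cells along vanishing spheres. So these spheres span the kernel of $H_{n-1}(F)\to H_{n-1}(M)$.

If one vanishing sphere is zero in homology, then all are, by Theorem \ref{thm:main}. Hence $b_{n-1}(F)\leq b_{n-1}(M)$. The other Betti numbers of $F$ are Betti numbers of $M$, by the hyperplane theorem and Poincar\'e duality. So the Euler characteristic of $F$ is bounded in terms of $M$ alone. But by adjunction it equals $(-1)^{n-1}k^n\int_M(\omega/2\pi)^n+O(k^{n-1})$, which is a contradiction for large $k$.
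\end{proof}

\end{document}
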